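\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqD}{\overset{D}{=}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\OSP}{\mathrm{OSP}}
\newcommand{\LPP}{\mathrm{LPP}}

\begin{document}

\title[First and last swaps in the oriented swap process]{First and last swaps in the oriented swap process \\ and last passage percolation with boundary data}
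\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the oriented swap process on $n$ particles in which every bond is switched on at its own, arbitrary time. We prove that its vector of last swap times is distributed as a vector of line-to-line last passage times with boundary data. The identity holds in continuous time with exponential weights, and in discrete time with geometric weights. When all bonds start together, it reduces to the identity conjectured by Bisi, Cunden, Gibbons and Romik and proved by Zhang. In general, it determines the joint law of all first and last swap times, both in the usual oriented swap process and in the uniform sorting network. We also show that exponential and geometric weights are the only non-degenerate i.i.d.\ weights for which the point-to-line and line-to-line last passage vectors have the same law.
\end{abstract}

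\maketitle

\section{Introduction}

The \emph{oriented swap process} (OSP), introduced by Angel, Holroyd and Romik~\cite{AHR09}, reverses a list of $n$ particles by random adjacent swaps. They showed that the time of the last swap at any one location is distributed as a passage time in \emph{last passage percolation} (LPP).

Bisi, Cunden, Gibbons and Romik~\cite{BCGR22} compared the whole vector $\bm U_n$ of last swap times with two vectors of passage times, the point-to-line vector $\bm V_n$ and the line-to-line vector $\bm W_n$. They proved that $\bm V_n\eqD\bm W_n$, conjectured that $\bm U_n$ has the same law, and verified this for $n\le 6$. Bufetov, Gorin and Romik~\cite{BGR22} then matched the laws of the maximal coordinates, and Zhang~\cite{Zha23} proved the conjecture. These two proofs rest on the shift invariance of colored vertex models~\cite{BGW22,Gal21}. Dauvergne~\cite{Dau22} placed $\bm V_n\eqD\bm W_n$ in a large family of symmetries of LPP, and He~\cite{He22} found a type $B$ analogue of~\cite{BGR22}.

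In this article we extend the identity between the OSP and LPP to \emph{arbitrary boundary data}. This gives the joint law of the last swap times together with the first ones, which to our knowledge was not known. It also separates the two LPP models. The general identity involves every entry of the dual LPP tableau of~\cite{BCGR22}, whose corners form $\bm W_n$, and it fails for the ordinary LPP tableau, whose corners form $\bm V_n$. The proof uses neither Zhang's theorem nor shift invariance.

\subsection{Models}

Throughout, $n\ge2$ and $N:=\binom n2$. We treat a continuous and a discrete setting together. The discrete one has a parameter $\theta\in(0,1)$. Inequalities between vectors are meant coordinatewise.

\subsubsection*{The oriented swap process with delays}

Particles labelled $1,\dots,n$ initially occupy the positions $1,\dots,n$ in increasing order. We call the pair of positions $k,k+1$ \emph{bond $k$}. When a bond rings, its two particles swap if their labels are in increasing order, and nothing happens otherwise. In continuous time, the bonds ring according to independent Poisson processes of rate $1$ on $\R$. In discrete time, at each integer time the bonds are visited in the order $1,2,\dots,n-1$, and each rings independently with probability $\theta$.

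Fix \emph{delays} $\bm a=(a_1,\dots,a_{n-1})$, real in continuous time and integer in discrete time, and ignore the rings of bond $k$ at times $\le a_k$. The process is eventually absorbed in the reverse permutation. We define $\bm U_n^{\bm a}$ by
\[
U_n^{\bm a}(k):=\text{the time of the last swap at bond $k$},\qquad 1\le k\le n-1 .
\]
The usual OSP is the case $\bm a=\bm 0$. For it we write $\bm U_n:=\bm U_n^{\bm 0}$, and we let $T_n(k)$ be the time of the \emph{first} swap at bond $k$.

\subsubsection*{Last passage percolation with boundary data}

Let $\delta_n:=\{(i,j)\colon i,j\ge1,\ i+j\le n\}$ be the staircase Young diagram, with $i$ indexing rows from the top and $j$ columns from the left. Its boxes carry i.i.d.\ weights $X_{i,j}$. These are exponential of rate $1$ in the continuous setting, while in the discrete setting $\P(X_{i,j}=m)=\theta(1-\theta)^m$ for $m\ge0$.

Let $L_{i,j}$ be the largest total weight of a down-right lattice path from $(1,1)$ to $(i,j)$. Let $L^*_{i,j}$ be the largest total weight of an up-right lattice path from $(i,1)$ to $(1,j)$. Following~\cite{BCGR22}, we call $L$ and $L^*$ the \emph{LPP tableau} and the \emph{dual LPP tableau}. Both are weakly increasing in $i$ and $j$, and their corner entries are
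\[
V_n(k):=L_{n-k,k},\qquad W_n(k):=L^*_{n-k,k}.
\]
Put $\kappa:=0$ in the continuous setting and $\kappa:=1$ in the discrete one, and define $\bm W_n^{\bm a}$ by
\begin{equation}\label{eq:Wa}
W_n^{\bm a}(k):=\max_{1\le l\le n-1}\big\{a_l+L^*_{i,j}+\kappa i\big\},
\qquad
\begin{aligned} i&=\min(l,n-k),\\ j&=\min(k,n-l).\end{aligned}
\end{equation}
In the continuous setting $\bm W_n^{\bm 0}=\bm W_n$. More generally, if $a_1\ge\dots\ge a_{n-1}$, then $W^{\bm a}_n(k)=\max_{l\le n-k}\{a_l+L^*_{l,k}\}$, which is LPP with boundary data $\bm a$ along the first column.

\subsection{Main results}

\begin{thm}\label{thm:main}
In both settings, $\bm U_n^{\bm a}\eqD\bm W_n^{\bm a}$ for all $n\ge2$ and all delays $\bm a$.
\end{thm}

In continuous time and for $\bm a=\bm 0$, this says $\bm U_n\eqD\bm W_n$, which by~\cite[Theorem~1.1]{BCGR22} is equivalent to Zhang's theorem. The general case is also a statement about the usual OSP.

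\begin{coro}\label{coro:firstlast}
The joint law of the first and last swap times of the OSP is given by
\[
\P(\bm T_n>\bm a,\ \bm U_n\le\bm b)=e^{-(a_1+\dots+a_{n-1})}\,\P(\bm W_n^{\bm a}\le\bm b),\qquad \bm a,\bm b\ge\bm 0 .
\]
In discrete time the same holds with prefactor $(1-\theta)^{a_1+\dots+a_{n-1}}$.
\end{coro}

\begin{proof}
Until bond $k$ first rings, the positions $1,\dots,k$ hold the $k$ smallest labels, so the first ring produces a swap. Thus $\{\bm T_n>\bm a\}$ is the event that no bond $k$ rings in $(0,a_k]$. It is independent of the delayed process, and on it the two processes coincide.
\end{proof}

\begin{ex}
In discrete time, take $n=4$, $\bm a=(0,0,1)$ and $\bm b=(5,5,2)$. The visits to the bonds $k$ during their windows $(a_k,b_k]$ spell the word $12\,123\,12\,12\,12$. It contains $30$ reduced words of the reverse permutation, counted by position, so $\P(\bm U^{\bm a}_4\le\bm b)\sim30\,\theta^6$ as $\theta\to0$. The event $\{\bm W_4^{\bm a}\le\bm b\}$ reads
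\[
X_{1,1}=0,\quad X_{1,2}+X_{1,3}\le1,\quad X_{2,1}+X_{3,1}\le1,\quad X_{1,2}+X_{2,1}+X_{2,2}\le3,
\]
and has $30$ solutions. With $L$ in place of $L^*$, the last condition becomes $\max(X_{1,2},X_{2,1})+X_{2,2}\le3$, and there are $31$ solutions. So $L^*$ cannot be replaced by $L$ in~\eqref{eq:Wa}.
\end{ex}

To prove Theorem~\ref{thm:main}, we write the two distribution functions as the values of two linear functionals on the same polynomial. Section~\ref{sec:LPP} gives the necessary formula for LPP. In Section~\ref{sec:algebra} we treat the OSP and show that the two functionals satisfy the same relations. In Section~\ref{sec:unique} we show that these relations have only one solution up to a scalar, using a theorem of Ginzburg on intersection cohomology. The argument does not provide a bijection.

Our second result is a converse to~\cite[Theorem~1.1]{BCGR22}. That paper shows by an example with Bernoulli weights that its identities need some hypothesis on the weights. We find the exact one in Section~\ref{sec:converse}.

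\begin{thm}\label{thm:converse}
Fix $n\ge4$ and let the weights be i.i.d., non-negative and non-deterministic. Then $\bm V_n\eqD\bm W_n$ if and only if the weights are exponential or geometric, up to an increasing affine transformation.
\end{thm}

\subsection{Uniform sorting networks}

A \emph{sorting network} is a sequence of $N$ bonds whose swaps reverse the list; let $\mathrm{SN}_n$ be the set of these. Choose one uniformly at random, as in~\cite{AHRV07}, and perform its swaps at the order statistics of $N$ independent uniform points of $[0,1]$. Let $\mathcal P(\bm a,\bm b)\subset\R_{\ge0}^{\delta_n}$ be the convex polytope of weight arrays satisfying $\bm W_n^{\bm a}\le\bm b$, with $\kappa=0$.

\begin{coro}
For the uniform sorting network and all $\bm a,\bm b\in[0,1]^{n-1}$,
\[
\P\big(\text{for every $k$, all swaps at bond $k$ occur in }(a_k,b_k]\big)=\frac{N!}{|\mathrm{SN}_n|}\operatorname{Vol}\mathcal P(\bm a,\bm b).
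\]
\end{coro}

\begin{proof}
Call the left-hand side $p$, and let $\varepsilon\to0$ in continuous time. Up to an event of probability $O(\varepsilon^{N+1})$, we have $\bm U_n^{\varepsilon\bm a}\le\varepsilon\bm b$ exactly when there are $N$ rings in $(0,\varepsilon]$, and they form a sorting network respecting the rescaled windows. This has probability $\varepsilon^N p\,|\mathrm{SN}_n|/N!+O(\varepsilon^{N+1})$. On the other hand, $\P(\bm W_n^{\varepsilon\bm a}\le\varepsilon\bm b)=\varepsilon^N\operatorname{Vol}\mathcal P(\bm a,\bm b)+O(\varepsilon^{N+1})$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{The distribution function of the dual LPP tableau}\label{sec:LPP}

Here we compute, for geometric weights, the probability that the whole tableau $L^*$ lies below an array of bounds with non-negative mixed differences.

\subsection{Adding a corner}

Let $\lambda$ be a Young diagram and $c\in\Z_{\ge0}^\lambda$. Set
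\begin{equation}\label{eq:t}
t_{i,j}:=-i+\sum_{i'\le i,\ j'\le j}c_{i',j'}.
\end{equation}
Whenever the boxes involved belong to $\lambda$, we have
\begin{gather}
t_{1,1}\ge-1,\qquad t_{i,j-1}\le t_{i,j},\qquad t_{i-1,j}\le t_{i,j}+1,\label{eq:mono}\\
t_{i,r}+t_{m,j}\le t_{i,j}+t_{m,r}\qquad(i<m,\ j<r).\label{eq:super}
\end{gather}
For a Young diagram $\mu\subseteq\lambda$, define
\begin{gather*}
\cX_\mu:=\{x\in\Z_{\ge0}^\mu\colon L^*_{i,j}(x)\le t_{i,j}\text{ for all }(i,j)\in\mu\},\\
Z_\mu:=\sum_{x\in\cX_\mu}\wt(x),\qquad \wt(x):=\prod_{(i,j)\in\mu}(\xi_i/\omega_j)^{x_{i,j}} .
\end{gather*}
Thus $Z_\mu$ is a Laurent polynomial in the variables $\xi_i,\omega_j$, and $Z_\varnothing=1$.

Fix a corner $(m,r)$ of $\lambda$, so that $\mu:=\lambda\setminus\{(m,r)\}$ is a Young diagram. Write $t:=t_{m,r}$ and $\rho:=\xi_m/\omega_r$. Extend each $x\in\cX_\mu$ by $x_{m,r}:=0$. Let $\ell(x):=L^*_{m,r}(x)$, and let $h(x)$ be the sum of the entries in row $m$ and column $r$. The latter is the weight of the \emph{hook path}, the only path from $(m,1)$ to $(1,r)$ through $(m,r)$. Hence $h(x)\le\ell(x)$.

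\begin{lem}\label{lem:strings}
For every integer $s\ge t+1$ there is a bijection
\[
\{x\in\cX_\mu\colon h(x)<\ell(x)=s\}\longrightarrow\{x\in\cX_\mu\colon \ell(x)=s+1\}
\]
that multiplies $\wt$ by $\rho$ and increases $h$ by $2$.
\end{lem}

The maps in the proof are modelled on crystal operators acting on Lusztig data, cf.~\cite{Rei97}. What we need to check is that they respect all the bounds $t_{i,j}$.

\begin{proof}
If $m=1$ or $r=1$, then $h(x)=\ell(x)\le t+1$ by~\eqref{eq:mono}, and both sets are empty. Assume $m,r\ge2$.

A \emph{geodesic} is an up-right path from $(m,1)$ to $(1,r)$ of weight $\ell(x)$. The upper and lower envelopes of two geodesics are geodesics, so there is a highest and a lowest one. We agree that a path $\gamma$ from $(m,1)$ to $(1,r)$ enters its first box by a right step and leaves its last box by an up step. Put
\[
\chi_\gamma(v):=\one\{\gamma\text{ leaves $v$ by an up step}\}-\one\{\gamma\text{ enters $v$ by an up step}\}
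\]
for $v\in\gamma$, and $\chi_\gamma:=0$ off $\gamma$. Sums of $\chi_\gamma$ over stretches of $\gamma$ telescope. In particular, its total sum is $1$, its sums over row $m$ and over column $r$ are $1$, and its other row and column sums vanish.

For $x$ in the first set, we \emph{raise} it to $x':=x+\chi_\gamma$, where $\gamma$ is its lowest geodesic. For $x$ in the second set, we \emph{lower} it to $x':=x-\chi_\gamma$, where $\gamma$ is its highest geodesic. Raising has the required effect on $\wt$ and $h$. We show that the two operations are inverse bijections between the two sets.

\emph{Step 1: $x'\ge0$ and $x'_{m,r}=0$.} When raising, $\gamma$ is not the hook path, because $h(x)<\ell(x)$. If $\chi_\gamma(i,j)=-1$, replacing $(i,j)$ by $(i+1,j+1)$ gives a lower path, so $x_{i,j}>x_{i+1,j+1}\ge0$.

When lowering, suppose $\chi_\gamma(i,j)=1$. If $i,j\ge2$, then in the same way $x_{i,j}>x_{i-1,j-1}\ge0$. If $j=1$, then $i=m$, and $x_{m,1}\ge\ell(x)-t_{m-1,r}\ge1$ by~\eqref{eq:mono}, as $\ell(x)\ge t+2$. If $i=1$, then $j=r$, and $x_{1,r}\ge\ell(x)-t_{m,r-1}\ge1$. Since $x_{m,r}=0$, this also shows that $\gamma$ is not the hook path.

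\emph{Step 2: the geodesics of $x'$.} An \emph{excursion} of an up-right path is a non-empty stretch that is disjoint from $\gamma$ and is immediately preceded and followed by boxes of $\gamma$. Its \emph{deficit} is the weight of the stretch of $\gamma$ that it bypasses, minus its own weight. The sum of $\chi_\gamma$ over the bypassed stretch is $+1$ if the excursion runs above $\gamma$, and $-1$ if it runs below.

Now $\gamma$ is the highest geodesic exactly when all deficits are $\ge1$ above $\gamma$ and $\ge0$ below. It is the lowest exactly when they are $\ge0$ above and $\ge1$ below. So raising turns $\gamma$ into the highest geodesic and increases $\ell$ by one. Lowering turns $\gamma$ into the lowest geodesic and decreases $\ell$ by one; then $h(x')<\ell(x')$, since the hook path is the lowest of all paths and differs from $\gamma$. The two operations therefore undo each other.

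\emph{Step 3: $x'\in\cX_\mu$.} Let $(i,j)\in\mu$. All deficits for $x'$ are non-negative, so $L^*_{i,j}(x')$ is the weight $x'(\pi)$ of a path $\pi$ without excursions. If $\pi$ misses $\gamma$, then $x'(\pi)=x(\pi)\le t_{i,j}$.

Otherwise $\pi\cap\gamma$ is a single stretch. If $i<m$, then $\pi$ starts on or above $\gamma$, and $\gamma$ enters this stretch by an up step. If $i\ge m$, then $\pi$ passes through or below the first box of $\gamma$, and $\gamma$ enters by a right step. Likewise, $\gamma$ leaves the stretch by an up step if and only if $j\ge r$. Hence
\[
\sum_{v\in\pi}\chi_\gamma(v)=\one\{j\ge r\}-\one\{i<m\}.
\]
As $(m,r)$ is a corner, we have $i<m$ or $j<r$. So the sum is $-1$ if both inequalities hold, and $0$ otherwise. The weight of $\pi$ can thus increase only when we lower and $i<m$, $j<r$. In that case, exchange the tails of $\pi$ and $\gamma$ at a common box. By~\eqref{eq:super},
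\[
x(\pi)+\ell(x)\le L^*_{i,r}(x)+L^*_{m,j}(x)\le t_{i,r}+t_{m,j}\le t_{i,j}+t .
\]
Since $\ell(x)>t$, we get $x'(\pi)=x(\pi)+1\le t_{i,j}$.
\end{proof}

\begin{prop}\label{prop:corner}
Displaying only the dependence on $\xi_m$ and $\omega_r$, we have
\begin{equation}\label{eq:corner}
Z_\lambda(\xi_m,\omega_r)=\sum_{(\zeta,\eta)}\frac{\eta}{\eta-\zeta}\Big(\frac{\eta}{\omega_r}\Big)^{t}Z_\mu(\zeta,\eta),
\end{equation}
where $(\zeta,\eta)$ ranges over the two orderings of $\{\xi_m,\omega_r\}$.
\end{prop}

\begin{proof}
Exchanging $\xi_m$ and $\omega_r$ multiplies $\wt(x)$ by $\rho^{-h(x)}$. So the right-hand side equals
\[
\sum_{x\in\cX_\mu}\wt(x)\,\frac{1-\rho^{\,t+1-h(x)}}{1-\rho}.
\]
An element of $\cX_\lambda$ consists of an $x\in\cX_\mu$ with $\ell(x)\le t$ and a corner entry in $\{0,\dots,t-h(x)\}$. The terms with $\ell(x)\le t$ therefore add up to $Z_\lambda$.

By Lemma~\ref{lem:strings}, the remaining arrays split into strings $x^0,\dots,x^d$ obtained by repeated raising, with $\ell(x^0)=t+1$ and $\ell(x^d)=h(x^d)$. Raising decreases $\ell-h$ by one, so $d=t+1-h(x^0)$. Each string contributes
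\[
\frac{\wt(x^0)}{1-\rho}\sum_{s=0}^d\big(\rho^s-\rho^{d-s}\big)=0 .\qedhere
\]
\end{proof}

The operator in~\eqref{eq:corner} is a Demazure operator, and cancellation along strings is the usual mechanism behind Demazure's character formula~\cite{Kas93}. Products of such operators are characters attached to Bott--Samelson varieties~\cite{LLM02}; see~\cite{Kir18} for another family of polytopes that they enumerate.

\subsection{A sum over labellings}

We identify the box $(i,j)\in\delta_n$ with the integer interval $[p,q]:=[i,n+1-j]$. Boxes then correspond to the intervals of $[1,n]$ with $p<q$, and moving a box up or left enlarges its interval.

Take indeterminates $\alpha_1,\dots,\alpha_{n-1}$ and $\beta_2,\dots,\beta_n$, and set $\zeta(p,p):=\alpha_p$ and $\eta(q,q):=\beta_q$. A \emph{labelling} is a choice, for each $p<q$ in order of increasing $q-p$, of an ordering
\[
\big(\zeta(p,q),\eta(p,q)\big)\quad\text{of the pair}\quad\{\zeta(p,q-1),\eta(p+1,q)\}.
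\]
For a polynomial $f$ in all the labels, including the $\alpha_p$ and $\beta_q$, let
\[
\mathcal J(f):=\sum_{\text{labellings}}\frac{f}{\prod_{p<q}\big(\eta(p,q)-\zeta(p,q)\big)}.
\]
Sum out the boxes in order of decreasing $q-p$. Each step is a divided difference, so it produces a polynomial in the remaining labels and lowers the degree. Hence $\mathcal J(f)$ is a polynomial in $\alpha,\beta$, and it vanishes if $\deg f<N$. We write $\langle f\rangle$ for its value when all $\alpha_p=-1$ and all $\beta_q=0$. Since $\mathcal J$ is $\C[\alpha,\beta]$-linear, $\langle\cdot\rangle$ vanishes on the ideal generated by the $\alpha_p+1$ and the $\beta_q$.

For $K=[p,q]$ with $p\le q$, define a polynomial of degree $p+q-2$ in $z$ by
\[
g_K(z):=\prod_{i=1}^{p-1}(1+z\alpha_i)(1+z\beta_{i+1})\prod_{q'=p+1}^{q}\big(1+z\,\eta(p,q')\big).
\]

\begin{prop}\label{prop:LPP}
Let $c\in\Z_{\ge0}^{\delta_n}$ and let $t$ be given by~\eqref{eq:t}. For geometric weights,
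\[
\P\big(L^*_{i,j}\le t_{i,j}\text{ for all }(i,j)\in\delta_n\big)
=\bigg\langle\prod_{K=[p,q],\ p<q}\Big(\frac{g_K(\theta)}{(1-\theta)^{p-1}}\Big)^{c_K}\bigg\rangle .
\]
\end{prop}

\begin{proof}
Substitute $\xi_p=1+\theta\alpha_p$ and $\omega_{n+1-q}=1+\theta\beta_q$. The probability is the value of $\theta^NZ_{\delta_n}$ at $\alpha=-1$, $\beta=0$. Write $y_{p,q}:=1+\theta\eta(p,q)$. Iterating~\eqref{eq:corner} gives
\[
\theta^NZ_{\delta_n}=\sum_{\text{labellings}}\ \prod_{p<q}\frac{y_{p,q}\,(y_{p,q}/y_{p+1,q})^{t_{[p,q]}}}{\eta(p,q)-\zeta(p,q)},
\qquad t_{[p,q]}=-p+\sum_{K\supseteq[p,q]}c_K .
\]
The numerators telescope in $p$, and their product is
\[
\prod_{q=2}^n y_{q,q}^{\,q-1}\prod_{K=[p,q]}\ \prod_{q'=p+1}^{q}\Big(\frac{y_{p,q'}}{y_{q',q'}}\Big)^{c_K}.
\]
This is $\prod_K g_K(\theta)^{c_K}$ times a Laurent monomial in the $1+\theta\alpha_p$ and $1+\theta\beta_q$. The monomial does not depend on the labelling, and it specializes to $\prod_K(1-\theta)^{-(p-1)c_K}$.
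\end{proof}

\section{From the two models to a system of relations}\label{sec:algebra}

We now prove Theorem~\ref{thm:main}, postponing one algebraic statement to Section~\ref{sec:unique}.

\subsection{Trees and integrals}

A \emph{tree} is a family of intervals, called \emph{nodes}, obtained by splitting the root $[1,n]$ into two intervals and continuing until only singletons remain. We denote the children of a non-singleton node $K=[p,q]$ by $K'=[p,k]$ and $K''=[k+1,q]$. We say that $K$ contains the bonds $p,\dots,q-1$ and is split at bond $k$.

Fix two trees $\cT_1,\cT_2$. We identify their roots and regard all their other nodes as distinct, even if they are equal as intervals. Let $\cR$ be the polynomial ring over $\C$ with a variable $e^K_j$ of degree $j$ for each non-singleton node $K=[p,q]$ and each $1\le j\le p+q-2$. Put
\[
e_K(z):=1+\sum_je^K_jz^j,\qquad\text{and for singletons}\qquad e_{[p,p]}(z):=(1-z)^{p-1}.
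\]
Let $\cI\subset\cR$ be the ideal generated by the power series coefficients
\begin{equation}\label{eq:relations}
[z^j]\,\frac{e_K(z)}{e_{K'}(z)}\quad(j>|K''|),\qquad\qquad [z^j]\,\frac{e_{K''}(z)}{e_K(z)}\quad(j>|K'|),
\end{equation}
for all splittings in either tree. We call a linear functional on $\cR$ an \emph{integral} if it vanishes on $\cI$ and on all polynomials of degree less than $N$.

\begin{prop}\label{prop:unique}
The space of integrals has dimension at most one.
\end{prop}

Each of our two models provides an integral.

\subsection{The integral of last passage percolation}

For $f\in\cR$, define $\Phi_\LPP(f)$ by substituting $[z^j]g_K(z)$ for $e^K_j$ and applying $\langle\cdot\rangle$.

\begin{lem}\label{lem:intLPP}
$\Phi_\LPP$ is an integral.
\end{lem}

\begin{proof}
The substitution preserves degrees, so $\Phi_\LPP$ vanishes below degree $N$. In every labelling,
\[
\{\alpha_p,\eta(p+1,p+1),\dots,\eta(p+1,q)\}=\{\eta(p,p+1),\dots,\eta(p,q),\zeta(p,q)\},
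\]
by induction on $q$. Together with the definition of $g_K$, this gives
\[
g_{[p,q]}=g_{[p,q-1]}\,\big(1+z\,\eta(p,q)\big),\qquad g_{[p+1,q]}=g_{[p,q]}\,\big(1+z\,\zeta(p,q)\big).
\]
So in every labelling, $g_K/g_{K'}$ and $g_{K''}/g_K$ are polynomials in $z$ of degrees $|K''|$ and $|K'|$. Finally, $g_{[p,p]}(z)\equiv(1-z)^{p-1}$ modulo the $\alpha_i+1$ and the $\beta_i$. Hence $\Phi_\LPP$ vanishes on all multiples of~\eqref{eq:relations}.
\end{proof}

\subsection{The integral of the oriented swap process}

We view the OSP as a random walk on the $0$-Hecke algebra, as in~\cite{Buf20}. This is the algebra $\cH$ with generators $u_1,\dots,u_{n-1}$ and relations
\[
u_k^2=-u_k,\qquad u_ku_{k+1}u_k=u_{k+1}u_ku_{k+1},\qquad u_ku_l=u_lu_k\quad(|k-l|\ge2).
\]
If $P_k$ is the transition matrix on permutations of one ring at bond $k$, then $u_k\mapsto P_k-1$ is a representation of $\cH$. Let $\varphi(A)$ be the entry of the matrix of $A\in\cH$ leading from the identity to the reverse permutation. Reversing the list takes $N$ swaps, so $\varphi$ vanishes on products of fewer than $N$ generators. Let $\iota$ be the anti-automorphism of $\cH$ given by $\iota(u_k)=u_{n-k}$.

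For $K=[p,q]$ set
\[
E_K(z):=(1+zu_p)(1+zu_{p+1})\cdots(1+zu_{q-1}),\qquad \widehat E_K(z):=(1-z)^{p-1}E_K(z).
\]
Then $E_K(\theta)$ represents one step of the discrete dynamics on the bonds of $K$. We need the fact that, for fixed $K$,
\begin{equation}\label{eq:commute}
E_K(z)E_K(w)=E_K(w)E_K(z),
\end{equation}
that is, the coefficients of $E_K$ commute. This is proved in~\cite{FK96,FG98}, extending a lemma of Fomin and Stanley~\cite{FS94}. Note also that $E_K$ and $E_J$ commute if $K$ and $J$ are disjoint, and that $\iota(E_{[p,q]})=E_{[n+1-q,n+1-p]}$.

Write a monomial of $\cR$ as $f=\prod_Kf_K$, where $f_K$ involves only the variables of the node $K$. Let $\hat f_K\in\cH$ be obtained by substituting $[z^j]\widehat E_K(z)$ for $e^K_j$; this is well defined by~\eqref{eq:commute}. For $\nu=1,2$, let $A_\nu$ be the product of the $\hat f_K$ over the non-root nodes of $\cT_\nu$, with children to the left of their parents. All such orders give the same product, since unrelated nodes are disjoint. Define
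\[
\Phi_\OSP(f):=\varphi\big(A_1\,\hat f_{[1,n]}\,\iota(A_2)\big),
\]
and extend linearly.

\begin{lem}\label{lem:intOSP}
$\Phi_\OSP$ is an integral.
\end{lem}

\begin{proof}
The coefficient $[z^j]\widehat E_K$ is a combination of products of at most $j$ generators, so $\Phi_\OSP$ vanishes below degree $N$.

Let $K=[p,q]$ be split at bond $k$. Since $(1+zu_i)(1-z-zu_i)=1-z$, we have
\begin{align*}
\widehat E_{K'}(z)^{-1}\widehat E_K(z)&=(1+zu_k)\cdots(1+zu_{q-1}),\\
\widehat E_{K''}(z)\,\widehat E_K(z)^{-1}&=(1-z-zu_k)(1-z-zu_{k-1})\cdots(1-z-zu_p).
\end{align*}
These are polynomials in $z$ of degrees at most $|K''|$ and $|K'|$, and in both the child stands to the left of the parent.

Consider a monomial times one of the generators~\eqref{eq:relations} coming from $\cT_1$. Order the product $A_1\hat f_{[1,n]}$ so that the child involved immediately precedes $K$. By~\eqref{eq:commute}, the resulting element of $\cH$ has as a factor the coefficient of $z^j$ in one of the two displayed polynomials, and this coefficient is zero. The same argument applies to $\cT_2$, because $\iota$ fixes $\hat f_{[1,n]}$ and hence $\hat f_{[1,n]}\,\iota(A_2)=\iota(A_2\hat f_{[1,n]})$.
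\end{proof}

\subsection{Equality of the distribution functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start in discrete time, and show that $\P(\bm U_n^{\bm a}\le\bm b)=\P(\bm W_n^{\bm a}\le\bm b)$ for every integer vector $\bm b$.

After the last swap at bond $k$, particle $n$ is to the left of this bond and particle $1$ is to its right, so every bond has been used. Thus $U_n^{\bm a}(k)>\max_la_l$. Also $W_n^{\bm a}(k)>\max_la_l$. Both probabilities therefore vanish unless $\max_la_l<\min_kb_k$, and after a translation of time we may assume $\bm a\le\bm 0\le\bm b$.

\emph{The trees.} Put $s^1_l:=-a_l$ and $s^2_l:=b_{n-l}$. For $\nu=1,2$ and a non-singleton interval $K$, let $m^\nu(K)$ be the minimum of $s^\nu_l$ over the bonds $l$ of $K$. Build $\cT_\nu$ by splitting each node at a bond where this minimum is attained. For a non-singleton $K\in\cT_\nu$ put
\[
c^\nu_K:=m^\nu(K)-m^\nu(\text{parent of }K)\ge0,
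\]
where the subtracted term is $0$ for the root. Put $c^\nu_K:=0$ for all other intervals. The smallest node containing a non-singleton interval $J$ is split at a bond of $J$, so
\begin{equation}\label{eq:min}
\sum_{K\supseteq J}c^\nu_K=m^\nu(J).
\end{equation}
We will evaluate both integrals on
\[
f:=\prod_{\nu=1}^2\ \prod_{K=[p,q]\in\cT_\nu}\Big(\frac{e_K(\theta)}{(1-\theta)^{p-1}}\Big)^{c_K^\nu}\in\cR .
\]

\emph{The swap process.} Consider the truncated process that uses the rings of bond $k$ only during $(a_k,b_k]$. If $\bm U_n^{\bm a}\le\bm b$, then the discarded rings have no effect, so the truncated process reaches the reverse permutation. Conversely, suppose that it does. After time $b_k$ its first $k$ positions must hold the $k$ largest labels, so a later ring at bond $k$ would have no effect. The two processes then coincide, and $\bm U_n^{\bm a}\le\bm b$.

For $\sigma\ge1$, bond $l$ is active at time $1-\sigma$ exactly when $\sigma\le s^1_l$. These are the bonds of the nodes $K\in\cT_1$ with $m^1(\text{parent of }K)<\sigma\le m^1(K)$. So the evolution up to time $0$ is represented by $\prod_{K\in\cT_1}E_K(\theta)^{c^1_K}$, with children to the left of their parents. Similarly, bond $n-l$ is active at time $\sigma$ exactly when $\sigma\le s_l^2$. So the evolution after time $0$ is represented by $\iota\big(\prod_{K\in\cT_2}E_K(\theta)^{c^2_K}\big)$. Therefore
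\[
\P(\bm U_n^{\bm a}\le\bm b)=\Phi_\OSP(f).
\]

\emph{Last passage percolation.} The box $(i,j)$ in~\eqref{eq:Wa} is the smallest interval containing the bonds $l$ and $l':=n-k$. Thus $\bm W_n^{\bm a}\le\bm b$ says that $L^*_{i,j}+i\le s^1_l+s^2_{l'}$ at this box, for all $l,l'$. The quantity $L^*_{i,j}+i$ weakly decreases when the interval grows. So an equivalent condition is that
\[
L^*_{i,j}+i\le m^1(J)+m^2(J)\qquad\text{for every }(i,j)\in\delta_n,\quad J=[i,n+1-j].
\]
By~\eqref{eq:min} and Proposition~\ref{prop:LPP} with $c=c^1+c^2$,
\[
\P(\bm W_n^{\bm a}\le\bm b)=\Phi_\LPP(f).
\]

\emph{Conclusion.} By Lemmas~\ref{lem:intLPP} and~\ref{lem:intOSP} and Proposition~\ref{prop:unique}, the two functionals are linearly dependent. Their values on $e_{[1,n]}(\theta)^M$ are $\P(\max_kU_n^{\bm 0}(k)\le M)$ and $\P(\max_kW_n^{\bm 0}(k)\le M)$, which both tend to $1$ as $M\to\infty$. Hence $\Phi_\OSP=\Phi_\LPP$, and the discrete case follows.

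In continuous time, take $\varepsilon>0$ and $\theta:=1-e^{-\varepsilon}$. Define a discrete process with delays $\lfloor a_k/\varepsilon\rfloor$, in which a bond rings at time $\sigma$ if its Poisson clock rings in $((\sigma-1)\varepsilon,\sigma\varepsilon]$. Almost surely, for all small $\varepsilon$ it performs the same swaps in the same order as the continuous process. So its last swap times, multiplied by $\varepsilon$, converge to $\bm U_n^{\bm a}$. The weights $\lfloor X_{i,j}/\varepsilon\rfloor$ are geometric with parameter $\theta$, and the corresponding vector~\eqref{eq:Wa}, multiplied by $\varepsilon$, converges to $\bm W_n^{\bm a}$. The identity passes to the limit.
\end{proof}

\section{Uniqueness of the integral}\label{sec:unique}

We prove Proposition~\ref{prop:unique} by recognizing the leading terms of~\eqref{eq:relations} as the relations in the cohomology of two resolutions of one Schubert variety. Dimensions are complex, and cohomology has complex coefficients.

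\subsection{Small resolutions}

Fix subspaces $0=F_1\subset F_2\subset\dots\subset F_n=\C^{2n-2}$ with $\dim F_j=2j-2$. Let $G$ be the Grassmannian of $(n-1)$-dimensional subspaces of $F_n$. The \emph{profile} of $S\in G$ is the sequence $d_j:=\dim(S\cap F_j)-(j-1)$; note that $d_1=d_n=0$. The subspaces with non-negative profile form a Schubert variety $\Omega\subset G$.

For a tree $\cT$, let $Y_\cT$ be the variety of families of subspaces $(S_K)_{K\in\cT}$ such that
\[
\dim S_{[p,q]}=p+q-2,\qquad S_{[p,p]}=F_p,\qquad S_{K'}\subset S_K\subset S_{K''}.
\]
By induction from the singletons, $F_p\subset S_{[p,q]}\subset F_q$. So the inclusion $S_{K'}\subset S_{K''}$ is automatic, and $S_K/S_{K'}$ is an arbitrary $|K''|$-dimensional subspace of the $|K|$-dimensional space $S_{K''}/S_{K'}$. Thus $Y_\cT$ is a tower of Grassmann bundles. It is smooth, connected and projective, of dimension $\sum_K|K'||K''|=N$.

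The same induction gives $\dim(S_K\cap F_j)\ge p+j-2$ for $j\in K=[p,q]$. Indeed, for $j\in K'$ we use $S_K\supset S_{K'}$, and for $j\in K''$ we use that $S_K$ has codimension $|K'|$ in $S_{K''}$. Hence $(S_K)\mapsto S_{[1,n]}$ defines a map $\psi\colon Y_\cT\to\Omega$.

A resolution is \emph{small} if, for every $r\ge1$, the points whose fiber has dimension at least $r$ form a set of codimension greater than $2r$. The next lemma is a case of a theorem of Zelevinsky~\cite{Zel83}; we include a proof in our notation.

\begin{lem}\label{lem:small}
For every tree $\cT$, the map $\psi$ is a small resolution of $\Omega$.
\end{lem}

\begin{proof}
Given subspaces $0=V_1\subset\dots\subset V_m$, consider the subspaces $S\subset V_m$ with prescribed dimensions $\sigma_j=\dim(S\cap V_j)$. Choosing the $S\cap V_j$ in turn shows that this set, if non-empty, has dimension
\begin{equation}\label{eq:dim}
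\sum_{j=2}^m(\sigma_j-\sigma_{j-1})(\dim V_j-\sigma_j).
\end{equation}
In particular, the stratum $\Omega_d$ of subspaces with profile $d$ has dimension
\[
\sum_{j=2}^n(1+d_j-d_{j-1})(j-1-d_j)=N-2\sum_jd_j-\frac12\sum_{j=2}^n(d_j-d_{j-1})^2 .
\]
So the open stratum $\Omega_0$ has dimension $N$, and every other one has codimension greater than $2\sum_jd_j$. It now suffices to show that the fiber over $S\in\Omega_d$ has dimension at most $\sum_jd_j$, and is a single point if $d=0$. We use induction on $n$, the case $n=1$ being trivial.

Let the root be split at bond $k$. The fiber is the product of a left factor, formed by the choices for the nodes inside $[1,k]$, and a right factor. In the left factor we first choose $S':=S_{[1,k]}\subset S\cap F_k$. Its profile $(d'_1,\dots,d'_k)$ is non-negative, with $d'_1=d'_k=0$. The numbers $r_j:=d_j-d'_j$ are the dimensions of the images of $S\cap F_j$ in $S/S'$, so they are non-decreasing. By~\eqref{eq:dim} with $V_j=S\cap F_j$, the choices of $S'$ with a given profile have dimension
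\[
\sum_{j=2}^k(1+d'_j-d'_{j-1})\,r_j=\sum_{j\le k}r_j-\sum_{j<k}d'_j\,(r_{j+1}-r_j)\le\sum_{j\le k}r_j .
\]
Given $S'$, the remaining choices have dimension at most $\sum_jd'_j$ by induction. So the left factor has dimension at most $\sum_{j\le k}d_j$. If $d=0$, then $S'=S\cap F_k$ and $d'=0$, so the left factor is a point.

Replacing every subspace by its annihilator reflects the tree and reverses the profile, because $\dim(S^\perp\cap F_j^\perp)=n-j+d_j$. Hence the right factor has dimension at most $\sum_{j>k}d_j$, and is a point if $d=0$.
\end{proof}

\subsection{Intersection cohomology}

Let $\IC$ be the intersection cohomology complex of $\Omega$, regarded as a complex on $G$. Let $IH^*(\Omega)$ be the intersection cohomology of $\Omega$, which is a graded $H^*(G)$-module. We quote two results.

\begin{thm}\label{thm:IH}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textup{(Goresky--MacPherson~\cite{GM83})} If $Y\to\Omega$ is a small resolution, then $H^*(Y)\cong IH^*(\Omega)$ as graded $H^*(G)$-modules.
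\item \textup{(Ginzburg~\cite{Gin91}; see also~\cite{BGS96})} For every $j\in\Z$, taking hypercohomology is an isomorphism from $\operatorname{Hom}_{D^b(G)}(\IC,\IC[j])$ onto the space of $H^*(G)$-linear endomorphisms of $IH^*(\Omega)$ of degree $j$.
\end{enumerate}
\end{thm}

Since $\IC$ is a simple perverse sheaf, the space in (ii) is zero for $j<0$ and one-dimensional for $j=0$. This is all we use.

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $\cI_0\subset\cR$ be the homogeneous ideal generated by~\eqref{eq:relations} with $e_{[p,p]}(z)$ replaced by $1$. Each of its generators of degree $j$ differs from the corresponding generator of $\cI$ by terms of degree less than $j$. Put $\mathcal A:=\cR/\cI_0$.

Recall the cohomology of the Grassmann bundle of rank $r$ subbundles $\mathcal U$ of a bundle $\mathcal E$ of rank $r+r'$~\cite[\S14.6]{Ful98}. It is generated over the cohomology of the base by the Chern classes of $\mathcal U$. The defining relations say that the Chern polynomials $c(\mathcal U)$ and $c(\mathcal E)/c(\mathcal U)$ have degrees at most $r$ and $r'$. Apply this at each node, with $\mathcal U=S_K/S_{K'}$ and $\mathcal E=S_{K''}/S_{K'}$, and let $e_K(z)$ be the Chern polynomial of $S_K$. We find that $H^*(Y_\cT)$ is presented by the variables of $\cT$ and the generators of $\cI_0$ coming from $\cT$. The variables of the root generate $H^*(G)$, so
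\[
\mathcal A\cong H^*(Y_{\cT_1})\otimes_{H^*(G)}H^*(Y_{\cT_2}),
\]
where $\mathcal A_d$ corresponds to cohomological degree $2d$.

By Poincar\'e duality on $Y_{\cT_2}$, the dual of $\mathcal A_d$ is the space of $H^*(G)$-linear maps $H^*(Y_{\cT_1})\to H^*(Y_{\cT_2})$ of degree $2(N-d)$. Lemma~\ref{lem:small} and Theorem~\ref{thm:IH} now give
\[
\dim\mathcal A_N=1,\qquad \mathcal A_d=0\quad\text{for }d>N .
\]

Suppose that an integral $\Phi$ vanishes in all degrees less than $d$. Every homogeneous element of $\cI_0$ of degree $d$ differs from an element of $\cI$ by terms of lower degree. So $\Phi$ induces a functional on $\mathcal A_d$. Taking $d=N$, we get a linear map from the space of integrals to the one-dimensional dual of $\mathcal A_N$. If $\Phi$ lies in its kernel, the same observation shows successively that $\Phi$ vanishes in degrees $N+1,N+2,\dots$. The map is therefore injective.
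\end{proof}

\section{Weights for which LPP and dual LPP times are equidistributed}\label{sec:converse}

We use the following characterization, due to Crawford~\cite{Cra66} after work of Ferguson~\cite{Fer64}. If $B$ and $C$ are independent and non-deterministic, and $\min(B,C)$ is independent of $B-C$, then $B$ and $C$ are both exponential or both geometric, up to a common increasing affine transformation.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
All paths defining $\bm V_n$ and $\bm W_n$ have $n-1$ boxes. So the identity is unaffected by increasing affine transformations of the weights, and sufficiency is~\cite[Theorem~2.2]{BCGR22}.

For necessity, we may assume that the essential infimum of the weights is $0$. Both $V_n(1)$ and $W_n(1)$ equal the sum of the first column. Condition on this sum being at most $\varepsilon$, an event of positive probability. The other columns keep their law, and the other coordinates of $\bm V_n$ and $\bm W_n$ are within $\varepsilon$ of the vectors $\bm V_{n-1}$ and $\bm W_{n-1}$ built from those columns. Letting $\varepsilon\to0$ gives $\bm V_{n-1}\eqD\bm W_{n-1}$. We may therefore take $n=4$.

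Write $A,B,C,D$ for $X_{1,1},X_{1,2},X_{2,1},X_{2,2}$. The weights $X_{3,1}$ and $X_{1,3}$ contribute the same positive factor to the Laplace transforms of $\bm V_4$ and $\bm W_4$. Cancelling it, we obtain
\[
(A+C,\ A+\max(B,C)+D,\ A+B)\eqD(A+C,\ B+C+\max(A,D),\ A+B).
\]
The map $(x,y,z)\mapsto(z-x,\ y-\max(x,z))$ turns this into
\[
(B-C,\ D)\eqD\big(B-C,\ \min(B,C)+(D-A)^+\big).
\]
Thus, for bounded measurable $g$ and $s\ge0$,
\[
\E\big[g(B-C)\,e^{-s\min(B,C)}\big]=\E[g(B-C)]\;\frac{\E[e^{-sD}]}{\E[e^{-s(D-A)^+}]} .
\]
So $\min(B,C)$ is independent of $B-C$, and Crawford's theorem applies.
\end{proof}

\begin{thebibliography}{AHRV07}

\bibitem[AHR09]{AHR09} O.~Angel, A.~E.~Holroyd, and D.~Romik. The oriented swap process. \emph{Ann. Probab.} 37 (2009), 1970--1998.

\bibitem[AHRV07]{AHRV07} O.~Angel, A.~E.~Holroyd, D.~Romik, and B.~Vir\'ag. Random sorting networks. \emph{Adv. Math.} 215 (2007), 839--868.

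\bibitem[BGS96]{BGS96} A.~Beilinson, V.~Ginzburg, and W.~Soergel. Koszul duality patterns in representation theory. \emph{J. Amer. Math. Soc.} 9 (1996), 473--527.

\bibitem[BCGR22]{BCGR22} E.~Bisi, F.~D.~Cunden, S.~Gibbons, and D.~Romik. The oriented swap process and last passage percolation. \emph{Random Structures Algorithms} 60 (2022), 690--715. arXiv:2005.02043.

\bibitem[BGW22]{BGW22} A.~Borodin, V.~Gorin, and M.~Wheeler. Shift-invariance for vertex models and polymers. \emph{Proc. Lond. Math. Soc.} 124 (2022), 182--299.

\bibitem[Buf20]{Buf20} A.~Bufetov. Interacting particle systems and random walks on Hecke algebras. arXiv:2003.02730.

\bibitem[BGR22]{BGR22} A.~Bufetov, V.~Gorin, and D.~Romik. Absorbing time asymptotics in the oriented swap process. \emph{Ann. Appl. Probab.} 32 (2022), 753--763.

\bibitem[Cra66]{Cra66} G.~B.~Crawford. Characterization of geometric and exponential distributions. \emph{Ann. Math. Statist.} 37 (1966), 1790--1795.

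\bibitem[Dau22]{Dau22} D.~Dauvergne. Hidden invariance of last passage percolation and directed polymers. \emph{Ann. Probab.} 50 (2022), 18--60.

\bibitem[Fer64]{Fer64} T.~S.~Ferguson. A characterization of the exponential distribution. \emph{Ann. Math. Statist.} 35 (1964), 1199--1207.

\bibitem[FG98]{FG98} S.~Fomin and C.~Greene. Noncommutative Schur functions and their applications. \emph{Discrete Math.} 193 (1998), 179--200.

\bibitem[FK96]{FK96} S.~Fomin and A.~N.~Kirillov. The Yang--Baxter equation, symmetric functions, and Schubert polynomials. \emph{Discrete Math.} 153 (1996), 123--143.

\bibitem[FS94]{FS94} S.~Fomin and R.~P.~Stanley. Schubert polynomials and the nilCoxeter algebra. \emph{Adv. Math.} 103 (1994), 196--207.

\bibitem[Ful98]{Ful98} W.~Fulton. \emph{Intersection Theory}. 2nd ed., Springer, 1998.

\bibitem[Gal21]{Gal21} P.~Galashin. Symmetries of stochastic colored vertex models. \emph{Ann. Probab.} 49 (2021), 2175--2219.

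\bibitem[Gin91]{Gin91} V.~Ginzburg. Perverse sheaves and $\C^*$-actions. \emph{J. Amer. Math. Soc.} 4 (1991), 483--490.

\bibitem[GM83]{GM83} M.~Goresky and R.~MacPherson. Intersection homology II. \emph{Invent. Math.} 72 (1983), 77--129.

\bibitem[He22]{He22} J.~He. Shift invariance of half space integrable models. arXiv:2205.13029.

\bibitem[Kas93]{Kas93} M.~Kashiwara. The crystal base and Littelmann's refined Demazure character formula. \emph{Duke Math. J.} 71 (1993), 839--858.

\bibitem[Kir18]{Kir18} V.~Kiritchenko. Newton--Okounkov polytopes of Bott--Samelson varieties as Minkowski sums. arXiv:1801.00334.

\bibitem[LLM02]{LLM02} V.~Lakshmibai, P.~Littelmann, and P.~Magyar. Standard monomial theory for Bott--Samelson varieties. \emph{Compositio Math.} 130 (2002), 293--318.

\bibitem[Rei97]{Rei97} M.~Reineke. On the coloured graph structure of Lusztig's canonical basis. \emph{Math. Ann.} 307 (1997), 705--723.

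\bibitem[Zel83]{Zel83} A.~V.~Zelevinsky. Small resolutions of singularities of Schubert varieties. \emph{Funct. Anal. Appl.} 17 (1983), 142--144.

\bibitem[Zha23]{Zha23} L.~Zhang. Shift-invariance of the colored TASEP and finishing times of the oriented swap process. \emph{Adv. Math.} 415 (2023), 108884. arXiv:2107.06350.

\end{thebibliography}

\end{document}
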